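# Optimal Efficiency for Parallel Dynamic Metropolis Simulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large dynamic Monte Carlo simulations divide the lattice among processors, which then lose time waiting for one another. We determine the order of the smallest possible loss, with no appeal to universality. For blocks of side $\ell$ in $d$ dimensions, the standard conservative algorithm is shown to idle for a fraction of order $\ell^{-1/2}$ of the time. Letting each processor execute its earliest safe event reduces this to order $\ell^{-(d+1)}$, uniformly in the number of processors, and no conservative schedule on the same blocks does better. The result survives message delays proportional to the block volume. A paced version also keeps the virtual time horizon bounded without long-range links. For one spin per processor on a ring, the best proven utilization is raised from about $0.187$ to $0.22$.

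## 1. Introduction

A dynamic Monte Carlo simulation must reproduce a prescribed random process, in which spins are visited at random and updated by a local rule. A lattice too large for one processing element (PE) is cut into blocks. In conservative parallel discrete event simulation (PDES), brought to spin systems by Lubachevsky [1], a PE waits whenever an update might violate causality. Efficiency is measured by the utilization $u$, the fraction of PEs at work.

Novotny, Kolakowska and Korniss [2] argued that short-ranged conservative PDES can be made scalable, provided the virtual time horizon is in the Kardar–Parisi–Zhang (KPZ) class [3]. For a ring of $L$ PEs with $N$ spins each, they gave approximate formulas such as $u=(L+1)/4L$ for $N=1$ (derived in [4]). They observed that $u$ approaches one for large $N$, and reported a horizon width growing as $\sqrt{LN}$. Small-world links [5] and global time windows [6] have been proposed to control this width.

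Less has been proved. For one site per PE, counting causal chains shows that $u$ stays positive; see for example [7]. On a ring, $1/u$ is the growth speed of a ballistic deposition model. The best published bounds we know for it are $3.21<1/u<5.35$ for $L\ge5$, due to Atar, Athreya and Kang [8]; see also [9, 10]. For heavily loaded PEs, Nicol [11] showed that a protocol using lookahead approaches optimal performance. Lubachevsky and Weiss [12] guaranteed an efficiency inversely logarithmic in the number of PEs for an optimistic Ising algorithm. We know of no earlier determination of the best attainable idle fraction.

In this article we first bound the utilization of the algorithm of [2] (Theorems 1 and 2). We then prove a limit on all conservative schedules (Theorem 3), and show that a simple local rule attains it up to a constant factor (Theorem 4).

## 2. Conservative Schedules

The lattice is the torus $(\mathbb Z/L\ell\mathbb Z)^d$ with $L\ge2$. It is cut into $L^d$ cubic blocks of $N=\ell^d$ sites, one per PE. The interaction is given by a finite symmetric set $\mathcal N\subset\mathbb Z^d$ containing $0$ and the unit vectors. Let $\nu=|\mathcal N|\ge3$, and let $R$ be its radius. Distances between sites, and between blocks, are taken in the maximum norm. A *border site* has a neighbor in another block.

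Each site has an independent Poisson clock of rate one, so virtual time is measured in Monte Carlo steps per spin. A ring of the clock at $x$ at time $s$ is an *event* $(x,s)$ with *stamp* $s$. It updates spin $x$ from the spins in $x+\mathcal N$. We call $(x',s')$ a *predecessor* of $(x,s)$ if $x-x'\in\mathcal N$ and $s'<s$. A *chain* is a sequence of events, each a predecessor of the next.

As in [2], the computation proceeds in parallel steps, and each PE executes at most one event of its own block per step. A *conservative schedule* assigns a step $t(e)\ge1$ to each event so that, whenever $e'$ is a predecessor of $e$,
$$t(e)\ge t(e')+1\quad\text{within a block},\qquad t(e)\ge t(e')+1+D\quad\text{across blocks}.$$
The integer $D\ge0$ is the message delay; in [2], $D=0$. Every such schedule produces exactly the trajectory of the serial simulation.

Let $T_p(s)$ be the last step at which PE $p$ executes an event with stamp at most $s$, or $0$ if there is none. Let $T(s)=\max_pT_p(s)$. The utilization is
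$$u=\lim_{s\to\infty}Ns/T(s).$$
All bounds on $u$ below hold almost surely for both the lower and the upper limit. On a finite torus no PE can lead the slowest by more than $o(s)$, so $u$ is also the long-run fraction of working PEs.

Two elementary facts will be used. Write $\langle\cdot\rangle$ for expectation. By Markov's inequality and the Borel–Cantelli lemma, for $\omega>1$,
$$\langle\omega^{T(s)}\rangle\le\text{const}\cdot e^{\Lambda s}\ \text{ for all } s\quad\Longrightarrow\quad \frac1u\le\frac{\Lambda}{N\ln\omega}.\tag{1}$$
Next, let $W,W'$ be independent Poisson variables of mean $m\ge1$, and put $X=W-W'$. Then $\langle X^2\rangle=2m$ and $\langle X^4\rangle=12m^2+2m\le16m^2$. Hölder's inequality gives
$$\langle|W-W'|\rangle\ge\frac{\langle X^2\rangle^{3/2}}{\langle X^4\rangle^{1/2}}\ge\sqrt{m/2}.\tag{2}$$

## 3. Simulations with One Clock per Processor

In this section interactions are nearest-neighbor and $D=0$. In the *standard algorithm* [2, 13], each PE executes its events in stamp order. A border event waits until each block adjacent to its site has executed all events with smaller stamps. Thus, at an event of PE $p$,
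$$T_p\to1+\max\Big(T_p,\ \max_{q\in Q}T_q\Big),\tag{3}$$
where $Q$ is the set of other blocks adjacent to the site.

### One spin per PE

For $d=N=1$, rule (3) is the deposition process of [8].

**Theorem 1.** *On a ring of $L\ge3$ PEs with one spin each, $1/u<4.54$. In particular $u>0.22$.*

*Proof.* Put $H_j=\max(T_j,T_{j+1})$. At rate one each bond $(j,j+1)$ *fires*, which raises both $H_j$ and $H_{j+1}$ to $\max(H_j,H_{j+1})+1$. Let $z_j=\omega^{H_j}$ with $\omega>1$.

Let $X_0$ be the sum, over level bonds, of the common value of $z$. Let $X_+$ and $X_-$ be the sums, over the other bonds, of the larger and the smaller value. Then
$$\Sigma=\sum_jz_j=X_0+\tfrac12(X_++X_-),\qquad \Gamma=\sum_j|z_j-z_{j+1}|=X_+-X_-.$$
Writing $\mathcal G$ for the generator,
$$\mathcal G\Sigma=2\omega(X_0+X_+)-2\Sigma=2(\omega-1)X_0+(2\omega-1)X_+-X_-.$$

Now consider $\Gamma+\beta X_0$ with $0\le\beta\le2$. The firing bonds themselves contribute $-\Gamma+\beta[\omega(X_0+X_+)-X_0]$ to its drift. A level bond is also destroyed when either adjacent bond fires, which contributes $-2\beta X_0$.

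Suppose a firing raises one end of an adjacent bond from $z$ to $z'\ge\omega z$, and let $y$ be the value at the far end. The difference across that bond changes by
$$(z'-z)-2(\min(z',y)-z)^+.$$
The terms $z'-z$ add up to $\mathcal G\Sigma$. If $y>z$, then $y\ge\omega z$, and the bond becomes level when $z'=y$. The remaining contribution is therefore
$$-2(\min(z',y)-z)+\beta y\,\mathbf 1\{z'=y\}\le2z-(2-\beta)\min(z',y)\le(2-2\omega+\beta\omega)z.$$
This case occurs at rate one for each bond that is not level. For $\Phi=\alpha\Sigma+\Gamma+\beta X_0$ we obtain
$$\mathcal G\Phi\le(\alpha+1)\mathcal G\Sigma-\Gamma+\beta[(\omega-3)X_0+\omega X_+]+(2-2\omega+\beta\omega)X_-.$$

Choose $\beta=\alpha^2/2$ and $\Lambda=2(\omega-1)+\alpha\omega$. On subtracting $\Lambda\Phi$, the coefficients of $X_+$ and $X_-$ vanish, leaving
$$\mathcal G\Phi-\Lambda\Phi\le\tfrac12\big[4(\omega-1)-\alpha^2(3\omega+1+\alpha\omega)\big]X_0.$$
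For $\omega=1.47$ and $\alpha=0.55$ the bracket is $1.88-0.3025\times6.2185<0$, and $\Lambda=1.7485$. Since $\omega^{T(s)}\le\Phi/\alpha$, Eq. (1) gives $1/u\le1.7485/\ln1.47<4.54$. ∎

### Many spins per PE

**Theorem 2.** *In each dimension $d$, uniformly in $L\ge2$, the standard algorithm satisfies*
$$1+\frac1{9\sqrt\ell}\le\frac1u\le1+2\sqrt{\frac d\ell}+O(1/\ell).$$

*Proof.* An event (3) increases $\sum_p\omega^{T_p}$ by at most $(\omega-1)\omega^{T_p}+\omega\sum_{q\in Q}\omega^{T_q}$. Each block is adjacent to at most $2dN/\ell$ outside sites. Hence (1) applies with $\Lambda=N(\omega-1+2d\omega/\ell)$. Taking $\ln\omega=2\sqrt{d/\ell}$ gives the upper bound.

For the lower bound, fix blocks $p,q$ sharing a face. Divide virtual time into independent cycles with three phases:

1. Wait for an event on the face of $q$ that touches $p$.
2. Wait a further time $\ell/N$.
3. Wait for an event on the face of $p$ that touches $q$.

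Each phase has mean length $\ell/N$. During a cycle, $T_p$ increases by at least the number $X$ of events of $p$. By (3) it also increases by at least the number $X'$ of events on the route that follows $p$ in phase 1, crosses to $q$, and returns to $p$ at the end of phase 3.

Wald's identity gives $\langle X\rangle=3\ell\le\langle X'\rangle$. Moreover, $X-X'$ is a difference of two independent Poisson variables of mean $\ell$, coming from phase 2, plus an independent term. Adding an independent term to a symmetric variable cannot lower its mean absolute value. So (2) gives $\langle\max(X,X')\rangle\ge3\ell+\frac12\sqrt{\ell/2}$. The law of large numbers yields $1/u\ge1+1/(6\sqrt{2\ell})$. ∎

## 4. How Efficient Can a Conservative Simulation Be?

The loss in Theorem 2 comes from forcing a whole block to share one clock. The following bound applies without that restriction, even to schedules that know every stamp in advance.

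**Theorem 3.** *Every conservative schedule satisfies*
$$u\le1-\frac1{162(d+1)\,\ell^{d+1}}\qquad\text{and}\qquad u\le\frac N{D+1}.$$

*Proof.* Take two blocks sharing a face. From a given virtual time, let $\sigma$ be the time needed until, for every ordered pair of sites in their union, a new chain leads from the first site to the second.

Any two of these sites are joined by a lattice path of at most $(d+1)\ell$ sites. Following it by successive clock rings takes a sum of that many unit exponential times. Hence $\langle e^{\sigma/2}\rangle\le4N^2\,2^{(d+1)\ell}$, and Jensen's inequality gives $\langle\sigma\rangle\le5(d+1)\ell$.

Such a waiting period is a barrier: every event of the two blocks before it must be executed before every event of the two blocks after it.

Put $B=5(d+1)N\ell$, and alternate barriers with stretches of fixed length $32B^2/N$. A stretch requires at least $\max(W,W')$ steps, where $W,W'$ are the numbers of events in the two blocks. By (2), $\langle\max(W,W')\rangle\ge32B^2+2B$. The cycles are independent and identically distributed, so
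$$u\le\frac{32B^2+B}{32B^2+2B}=1-\frac1{32B+2}.$$
This implies the first bound.

For the second, take two adjacent sites in different blocks. The chain that alternates between them at successive rings crosses the border at rate one, and each crossing costs $D+1$ steps. ∎

## 5. Optimal Dynamic Metropolis Simulations

Call an unexecuted event *ready* at a given step if its predecessors have been executed and any required delays have elapsed. We study the following rule.

> **Earliest ready first.** At each step, each PE executes its ready event of smallest stamp. It idles only if it has no ready event.

Each site keeps the stamp of its next event. After a border update, the PE sends the new spin and the next stamp to the adjacent blocks. An event is ready when its stamp is below the known next stamps of all its neighbors. There is no rollback and no global communication.

In the *paced* version, with a parameter $\rho>1$, an event of stamp $s$ is in addition not ready until the step number exceeds $\rho Ns$.

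Executing safe events in stamp order is a familiar idea in PDES [14]. That a block can advance a space-time pyramid without its neighbors is familiar from stencil computations [15]. Our proof traces a critical path in the manner of Graham [16]. What is new is the sharp bound, uniform in the number of PEs.

Let $\tau_x(t)$ be the stamp of the first event at $x$ not executed by step $t$. The squared width $w^2(t)$ of the horizon is the spatial variance of $\tau_x(t)$. Put $\delta=1/(1000\cdot3^d\,dR\nu)$.

**Theorem 4.** *There are positive constants $\ell_0,C_0,C,c$, depending only on $d$ and $\mathcal N$, with the following property. Let $\ell\ge\ell_0$, $L\ge2$ and $D\le N/(100\nu)$. Choose $h$ with $d\ln\ell\le h\le\delta\ell$, and set $\rho=1+C_0/(Nh)$. Then earliest ready first, paced or not, satisfies*
$$\Pr\big[T_p(s)>\rho Ns+zNh\big]\le Ce^{-cz}\qquad\text{for all }p\text{ and all }s,z\ge0.\tag{4}$$
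*Consequently $u\ge1/\rho$, and the choice $h=\delta\ell$ gives*
$$1-u\le C\ell^{-(d+1)}.$$
*The paced version also has $\langle w^2(t)\rangle\le Ch^2$ for all $t$.*

The idea is that a PE waiting at its border has about $Nh$ interior events to work on. The critical path therefore forfeits that much work whenever it changes PE, and workload fluctuations seldom repay the forfeit.

Throughout the proof $\ell$ is large, and constants do not depend on $L$, $h$ or $D$. Put $M=Nh$. *Slab* $k$ is the interval of stamps $((k-1)h,kh]$, and *window* $k$ is the union of slabs $k-1$ and $k$. Let $A_p[j,k]$ be the number of events of $p$ in slabs $j,\dots,k$.

### Busy periods

Set $F_{p,k}=0$ for $k\le0$. For $k\ge1$ define
$$S_{p,k}=\max\{F_{p,k-1},\ T_p((k-2)h),\ \lceil\rho Mk\rceil\}.$$
Let $F_{p,k}$ be the least $t\ge S_{p,k}$ such that $p$ has no ready event of stamp at most $kh$ at step $t+1$. We use these definitions for both versions of the rule. They give finite values, since the earliest unexecuted event is always executed eventually.

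A *$k$-leftover* of $p$ is an event of $p$ with stamp at most $kh$ that is executed after step $F_{p,k}$. It lies in window $k$, because $F_{p,k}\ge T_p((k-2)h)$.

A $k$-leftover is not ready at step $F_{p,k}+1$, and pacing is not the reason. So either it sits at a border site, or it has a predecessor that is a $k$-leftover of $p$. Iterating, it is the last event of a chain that starts at a border site and lies in block $p$ and window $k$. Let $V_{p,k}$ be the number of events that end such a chain. Then $p$ has at most $V_{p,k}$ $k$-leftovers.

Given $k\ge1$, let $j\le k$ be the largest index with $S_{p,j}>F_{p,j-1}$. The index $1$ always qualifies. At every step from $S_{p,j}+1$ to $F_{p,k}$, PE $p$ executes an event of stamp at most $kh$. Such an event lies in slabs $j,\dots,k$ or is a $(j-1)$-leftover. In either case its stamp exceeds $(j-2)h$. Therefore
$$F_{p,k}\le S_{p,j}+V_{p,j-1}+A_p[j,k],\qquad F_{p,k}\le S_{p,j}+A_p[\max(j-1,1),k].\tag{5}$$

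### Clearing the leftovers

Let $\mu_{p,k}$ be the largest number of events in a chain that lies in window $k$ and ends in block $p$. Put
$$m_0=\lceil16\nu h\rceil\le17\nu h,\qquad r_{p,k}=\max\{1,\lceil\mu_{p,k}/m_0\rceil\}.$$
Our choice of $\delta$ ensures $Rm_0\le\ell$.

An *$n$-tube* from $p$ is the set of blocks within distance one of a sequence of blocks $p=p_1,\dots,p_n$ with consecutive distances at most one. There are at most $3^{dn}$ such tubes. Each has at most $3^dn$ blocks, all within distance $n$ of $p$. A walk of at most $nm_0$ steps from $\mathcal N$ that starts in block $p$ stays inside some $n$-tube. Define
$$Y_{p,k}=D\mu_{p,k}+\max_U\sum_{q\in U}V_{q,k},$$
where $U$ runs over the $r_{p,k}$-tubes from $p$. We claim that
$$T_p(kh)\le Y_{p,k}+\max_{|q-p|\le r_{p,k}}F_{q,k}.\tag{6}$$

We may assume that the event $e_1$ executed by $p$ at step $T_p(kh)$ is a $k$-leftover, since otherwise $T_p(kh)\le F_{p,k}$.

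Suppose $e_i$ is a $k$-leftover of a block $q$, and first becomes ready at step $t_i+1$. Then $t_i>F_{q,k}$. So at each step from $t_i+1$ to $t(e_i)$, PE $q$ executes a $k$-leftover. Also, $e_i$ was held up by a predecessor $e_{i+1}$ with $t_i-D\le t(e_{i+1})\le t_i$.

Continue until reaching an event $e_{n+1}$, in some block $q'$, that is not a $k$-leftover. Then $t(e_{n+1})\le F_{q',k}$. The events $e_n,\dots,e_1$ form a chain in window $k$, so $n\le\mu_{p,k}$, and all the blocks met lie in one $r_{p,k}$-tube. The steps after $t(e_{n+1})$, up to $t(e_1)$, consist of at most $nD$ delay steps and of steps that execute distinct leftovers in that tube. This proves (6).

### The cost of changing PE

For $j\ge3$, the *switch* $(p,j)$ has cost $Z=V_{p,j-1}+Y_{p,j-2}$ and range $r=r_{p,j-2}$. Both depend only on the clocks in slabs $j-3,j-2,j-1$. Call the switch *regular* if $r=1$ and $Z\le M/2$. We show that, for each fixed $\lambda>0$ and all large $\ell$,
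$$\Pr[\text{irregular}]\le C\ell^{-47d},\qquad \langle e^{\lambda(Z/M+r)}\rangle\le C(\lambda).\tag{7}$$

The mean number of chains of $m$ events in one window that end at a given site is at most $\nu^m(2h)^m/m!\le(2e\nu h/m)^m$. Hence
$$\Pr[\mu_{q,k}\ge m]\le Ne^{-m}\qquad(m\ge m_0).\tag{8}$$
Since $m_0\ge48d\ln\ell$, we have $Ne^{-m_0}\le\ell^{-47d}$.

If $\mu_{q,k}<m_0$, then $V_{q,k}$ counts only events in the outer $Rm_0$ layers of block $q$. The number of events there in window $k$ is Poisson, with mean at most
$$2dRm_0\ell^{d-1}\cdot2h\le0.068\cdot3^{-d}M.$$
It exceeds $0.1\cdot3^{-d}M$ with probability at most $e^{-cM}$. Also $Dm_0\le0.17M$.

Apply these estimates to $V_{p,j-1}$ and to $V_{q,j-2}$ for the blocks $q$ within distance one of $p$. Outside a set of probability $C\ell^{-47d}$, we get $r=1$ and $Z\le0.17M+0.1(1+3^{-d})M<M/2$. This is the first part of (7).

When $r=n$ we have $Z\le0.17nM+2\hat A_n$, where $\hat A_n$ is the largest number of events in an $n$-tube from $p$ during the three slabs. This is a maximum of at most $3^{dn}$ Poisson variables, each with mean at most $3^{d+1}nM$. Thus $\langle e^{4\lambda\hat A_n/M}\rangle\le e^{C(\lambda)n}$. By (8), $\Pr[r=n]\le\ell^{-47d(n-1)}$. Applying the Cauchy–Schwarz inequality for each $n$ and summing gives the second part of (7).

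### The critical path

Fix $p$ and $k\ge1$, and start from $(q_0,k_0)=(p,k)$. Given $(q_i,k_i)$, let $j_i$ be the index $j$ in (5). If $S_{q_i,j_i}=\lceil\rho Mj_i\rceil$, stop and put $m=i$.

Otherwise $S_{q_i,j_i}=T_{q_i}((j_i-2)h)>0$, so $j_i\ge3$. Put $k_{i+1}=j_i-2$. Equations (5) and (6) give a block $q_{i+1}$, within the range of the switch $(q_i,j_i)$, such that
$$F_{q_i,k_i}\le F_{q_{i+1},k_{i+1}}+Z_i+A_{q_i}[j_i,k_i].$$
Here $Z_i$ is the cost of that switch. On the last segment use the second inequality in (5), with $j_*=\max(j_m-1,1)$.

The $m+1$ segments cover the slabs $j_*,\dots,k$, except for the $m$ *skipped* slabs $j_i-1$ with $i<m$. Let $\Delta$ be the total number of events counted in the segments, minus $M$ for each slab they cover. Since $\rho\le2$ for large $\ell$, adding the inequalities gives
$$\frac{F_{p,k}-\rho Mk}{M}\le5-(\rho-1)(k-j_*+1)-m+\frac{\Delta}{M}+\sum_{i<m}\frac{Z_i}{M}.\tag{9}$$

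To control $\Delta$ without losing a logarithm, group the slabs into *epochs* of $b$ slabs. The constants are chosen as follows:
$$e^{K/4}=8(3^d+1),\qquad\kappa=e^{-K}/200,\qquad b=\lfloor\kappa M\rfloor,\qquad C_0=2/\kappa.$$
For large $\ell$ this gives $(\rho-1)b\ge1$.

A *cell* is a block together with an epoch. In each cell, follow the number of events minus its mean as a function of virtual time. Mark the successive times at which this martingale has moved by at least $M/10$ since the previous mark, or since the start of the epoch. Let $\xi$ be the number of marks.

By Kolmogorov's inequality and the strong Markov property, each further mark occurs with conditional probability at most $bM/(M/10)^2\le e^{-K}/2$. Thus $\langle e^{K\xi}\rangle\le2$, and the variables $\xi$ of different cells are independent. On any interval between consecutive marks, the martingale gains at most $M/5+1\le M/4$.

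Suppose the slabs $j_*,\dots,k$ meet $n$ epochs, so that $k-j_*+1\ge(n-2)b$. Associate with segment $i$ the cells of block $q_i$ in all epochs from that of the skipped slab below it to that of the skipped slab above it. At the two ends use the slabs $j_*$ and $k$ instead. This lists $m+n$ cells, counting repetitions.

Cut the segments at epoch boundaries and at marks. The segments are disjoint in virtual time, so each mark is used at most once. Hence
$$\Delta\le\frac M4\Big(m+n+\sum\xi\Big),$$
where the sum is over the distinct listed cells. Regular switches cost at most $M/2$ each, so (9) becomes
$$\frac{F_{p,k}-\rho Mk}{M}\le7-\frac{3n+m}4+\frac14\sum\xi+\sum_{i\ \text{irregular}}\frac{Z_i}M.\tag{10}$$

### Summing over paths

The *type* of a path records the following data:

- the numbers $m$ and $n$, and the blocks $q_i$;
- the epoch of each skipped slab;
- which switches are irregular, and the exact index $j_i$ of each irregular switch.

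The type determines the listed cells. For an irregular switch put
$$\chi_i=e^{KZ_i/M}\,\mathbf 1\{\text{switch }i\text{ is irregular and has range at least }|q_{i+1}-q_i|\}.$$
By (10), $e^{K(F_{p,k}-\rho Mk)/M}$ is at most the sum, over all possible types, of
$$e^{7K-K(3n+m)/4}\;e^{(K/4)\sum\xi}\prod_{i\ \text{irregular}}\chi_i.$$

Since $j_i-j_{i+2}\ge4$, the factors $\chi_i$ with even $i$ depend on disjoint slabs and are independent. The same holds for odd $i$. Apply Hölder's inequality to the three groups formed by the marks, the even switches and the odd switches. The mean of the term is then at most
$$e^{7K-K(3n+m)/4}\,2^{m+n}\prod_{i\ \text{irregular}}\|\chi_i\|_3.$$
By (7) and the Cauchy–Schwarz inequality,
$$\|\chi_i\|_3\le C\,\ell^{-47d/6}\,e^{-|q_{i+1}-q_i|}.$$
Sum this over $q_{i+1}$ and over the $b\le\ell^{2d}$ choices of $j_i$ in a given epoch. The result is at most $1$ for large $\ell$.

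A regular switch has at most $3^d$ choices of $q_{i+1}$. The epochs of the skipped slabs can be chosen in at most $\binom{m+n-1}{m}\le2^{m+n}$ ways. Therefore
$$\big\langle e^{K(F_{p,k}-\rho Mk)/M}\big\rangle\le e^{7K}\sum_{m\ge0,\ n\ge1}4^{m+n}(3^d+1)^m\,e^{-K(3n+m)/4}.$$
The series converges by the choice of $K$, and its value does not depend on $L$, $\ell$, $p$ or $k$.

For $k=\lceil s/h\rceil$ we have $T_p(s)\le F_{p,k+2}$ and $\rho M(k+2)\le\rho Ns+6M$. Markov's inequality now gives (4), and the Borel–Cantelli lemma gives $u\ge1/\rho$.

Finally, consider the paced rule and put $\bar s=t/(\rho N)$. No event with stamp at least $\bar s$ has been executed by step $t$. So $\tau_x(t)-\bar s$ is at most a unit exponential waiting time. In the other direction, $\tau_x(t)\le\bar s-zh$ implies $T_p(\bar s-zh)>t$ for the block $p$ containing $x$. By (4), this has probability at most $Ce^{-cz}$. Hence $\langle(\tau_x(t)-\bar s)^2\rangle\le Ch^2$, which bounds $\langle w^2(t)\rangle$. ∎

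## 6. Discussion and Conclusions

Theorems 2–4 give the order of the idle fraction for large blocks, uniformly in the number of PEs.

| Dimension | Standard algorithm | Earliest ready first, and the optimum |
|---|---|---|
| $1$ | $N^{-1/2}$ | $N^{-2}$ |
| $2$ | $N^{-1/4}$ | $N^{-3/2}$ |
| $d$ | $N^{-1/(2d)}$ | $N^{-(d+1)/d}$ |

Theorem 4 covers every finite-range update rule driven by random site selection. It needs no KPZ hypothesis and no assumption on temperature or correlation length. The tolerated delay, of order $N$ steps, has the largest order permitted by Theorem 3. The proof uses only that a PE serves ready events from the lowest slab first, so buckets of width $h$ can replace exact sorting.

Pacing makes the width independent of $L$ using neighbor communication and a step counter alone. The choice $h=\delta\ell$ keeps the optimal idle fraction with a width of $O(\ell)$ Monte Carlo steps per spin. The choice $h=d\ln\ell$ gives width $O(\ln\ell)$ and idle fraction $O(1/(N\ln\ell))$.

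The results have limits. The constants in Theorem 4 are crude, so it establishes scaling and does not predict performance at practical block sizes. As in [2], bookkeeping within a step is not charged. Optimality refers to fixed blocks and to schedules that respect every dependency; it does not cover migration of sites or shortcuts specific to one spin model.

For $N=1$, simulations give $u\approx0.246$ on large rings [3], while the formula in [2] and a conjecture in [17] give $1/4$. Theorem 1 narrows the rigorous interval but does not decide between these values. We also do not prove KPZ scaling for the standard horizon.
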